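# Voisin's conjecture for all powers in locally complete families of Kummer type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime $p$ we exhibit a locally complete family of polarized hyper-Kähler varieties of dimension $2p-2$, all of whose members $X$ have the Section Property of Fu and Vial. In particular, for every $m$, divisors, Chern classes and diagonals generate a subring of $\mathrm{CH}^*(X^m)$ that injects into cohomology. The varieties are of generalized Kummer type. In every even dimension at least four, we obtain the same result for the quotient of $X$ by its group of translations.

## Introduction

On a K3 surface, products of divisors and the second Chern class span a line in the group of zero-cycles [BV]. Beauville [B2] and Voisin [V1] proposed that this is the first case of a principle valid for all hyper-Kähler varieties. This paper concerns the form of that principle which treats all powers of a variety at once.

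### 0.1. Voisin's conjecture for powers

**Conjecture 1.** *Let $X$ be a hyper-Kähler variety. For every $m\ge1$, the subalgebra of $\mathrm{CH}^*(X^m)$ generated by divisors, the Chern classes of the factors and the diagonals injects into cohomology.*

For K3 surfaces this is [V1, Conjecture 1.6], and for $m=1$ it is the Beauville–Voisin conjecture. In general it is the part of the Beauville–Voisin–Franchetta conjecture of Laterveer and Vial [LV, Conjecture 2] that concerns the generically defined cycles present in every family.

Conjecture 1 holds for generalized Kummer varieties, by Fu [Fu] for $m=1$ and by Fu–Vial [FV1] for all $m$. These varieties have Picard rank at least two. For locally complete families there are results for small $m$; see [V1, FLV, LV]. For a K3 surface, the statement for all $m$ is equivalent to finite-dimensionality of the motive [Yin], which is open for the very general K3 surface. To our knowledge, Conjecture 1 was not known for any locally complete family.

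### 0.2. The Section Property

We prove a stronger statement. A variety has the *Section Property* if its Chow motive, with its product and Chern classes, is O'Sullivan's canonical lift of its numerical motive (Definition 1.1). Recall that a variety $X$ of generalized Kummer type of dimension $2n$ carries a group of *translations* $G\cong(\mathbb Z/(n+1))^4$ [HT].

**Theorem 1.** *Let $n\geq2$. There is a locally complete family of polarized hyper-Kähler $2n$-folds of generalized Kummer type, of Beauville–Bogomolov degree $2(n+1)(4n+3)$, such that for every member $X$:*

*(a) the quotient $X/G$ has the Section Property;*

*(b) if $n+1$ is prime, $X$ has the Section Property.*

**Corollary 2.** *Let $X$ be as in Theorem 1, with $n+1$ prime. Then Conjecture 1 holds for $X$ and all $m$. Moreover, $X$ has a motive of abelian type and a multiplicative Chow–Künneth decomposition in the sense of [SV], and its modified diagonal $\Gamma^{2n+1}(X,o)$ vanishes for a suitable zero-cycle $o$ of degree one.*

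We treat one polarization type in each dimension. We say nothing about arbitrary generically defined cycles, so the Franchetta part of [LV, Conjecture 2] is not addressed.

### 0.3. Strategy and earlier work

We realize $X$ as an Albanese fibre of a moduli space $M_v$ of objects in a noncommutative deformation of an abelian surface. A second moduli space is an abelian fourfold $T$, and taking extensions gives a correspondence from $M_v\times T$ to a third one. This is an analogue of Voisin's map $F\times F\dashrightarrow Z$ [V2], on which [LV] is based; see also [LLPZ].

The new point is that these correspondences act so transitively on $H^*(M_v)$ that no proper non-zero ideal is stable (Proposition 4.2). To first order, the failure of the cohomological relations to hold modulo rational equivalence is such an ideal. Hence all the relations lift, although we never write them down.

The idea of describing noncommutative abelian surfaces as equivariant categories of K3 surfaces is due to Bayer–Perry–Pertusi–Zhao [BPPZ]; see also [BO]. We prove the local statement that we need. The formula for the diagonal is Markman's [M1], and we use it as in [MZ, Bu]. The sheaves on $T$ are those of [M2]. Section 6 deforms a kernel of Ploog's type [Pl], in the spirit of [M3]; compare [DWZ]. Homological motives of Kummer type were determined in [FF, WW].

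**Conventions.** Varieties are complex. Chow groups have rational coefficients, extended to $\mathbb C$ when convenient. For an abelian variety $T$ we write $h(T)=\bigoplus h^i(T)$ and $\mathrm{CH}_{(0)}=\bigoplus_l\mathrm{CH}^l(h^{2l})$. By [B1], $\mathrm{CH}^l(h^i)=0$ for $l>i$. If $\dim T=4$, then $\mathrm{CH}^2(T)$ has components only in $h^2$, $h^3$ and $h^4$.

## 1. Distinguished cycles

Let $\mathcal M$ be the category of Chow motives of abelian type, and let $\overline{\mathcal M}$ be its quotient by numerical equivalence. This quotient is semisimple, and numerical and homological equivalence agree on $\mathcal M$. Homologically trivial endomorphisms in $\mathcal M$ are nilpotent [Ki], so a morphism that is bijective on cohomology is an isomorphism.

O'Sullivan [OS] constructed a tensor functor $s:\overline{\mathcal M}\to\mathcal M$ which is a section of the projection and sends $\bar h(T)$ to $h(T)$ for every abelian variety $T$. Morphisms in its image are called *distinguished*. The distinguished cycles on abelian varieties form subalgebras of $\mathrm{CH}_{(0)}$. They contain the symmetric divisors and are stable under pullback and pushforward by homomorphisms.

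**Definition 1.1.** A smooth projective variety $Y$ has the *Section Property* if there is an isomorphism $h(Y)\cong s(\bar h(Y))$ for which the product and the Chern classes are distinguished. For $Y=X/G$ we use $h(X)^G$ and the Chern classes of $X$.

This is condition $(\star)$ of [FV1]. The trace is then distinguished because $\mathrm{CH}^0$ injects into cohomology. So is the diagonal, which is the inverse of the intersection pairing.

We will compute in coordinates. With complex coefficients, the part of $\overline{\mathcal M}$ generated by one abelian variety is a category of super-representations of a reductive group $\mathcal G$. Put
$$\mathsf D=\bigoplus_{V\text{ simple}}V^\vee\otimes\mathrm{Hom}(\mathbf 1,sV).$$
This is a supercommutative $\mathcal G$-algebra with $\mathsf D^{\mathcal G}=\mathbb C$, and
$$\mathrm{Hom}(sV,sV')=\mathrm{Hom}_{\mathcal G}(V,V'\otimes\mathsf D),$$
compatibly with composition and tensor products [OS, §5]. Thus motives become free $\mathsf D$-modules, faithfully, and distinguished morphisms become matrices with entries in $\mathbb C$. Taking cohomology is reduction modulo a $\mathcal G$-stable ideal $\mathfrak m$ with $\mathsf D/\mathfrak m=\mathbb C$.

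**Lemma 1.2.** *A finitely generated $\mathcal G$-stable ideal $\mathfrak c\subset\mathsf D$ with $\mathfrak c=\mathfrak m\mathfrak c$ is zero.*

*Proof.* By Nakayama's lemma, $\mathrm{Ann}(\mathfrak c)+\mathfrak m=\mathsf D$. Taking $\mathcal G$-invariants gives $1\in\mathrm{Ann}(\mathfrak c)$. ∎

## 2. Deforming the derived category of an abelian surface

Let $A$ be an abelian surface. The group $T_0=A\times\widehat A$ acts on $D^b(A)$, and $H_1(T_0)$ acts on $H^*(A)$ by Clifford multiplication. Up to a line bundle on $T_0$, the Chern character of the family of translates of an object is given by the exponential of this action [Or, M2]. We write $\chi(x,t\cdot x')\in H^*(T_0)$ for the resulting Euler pairing.

If $x$ is even and $x^2\ne0$, Clifford multiplication on $x$ is an isomorphism $H_1(T_0,\mathbb Q)\to H^{\rm odd}(A,\mathbb Q)$. For such $x$ this has two consequences.

- **(C1)** The map $x'\mapsto\chi(x,t\cdot x')$ is injective, even after projection to $H^{\le2}(T_0)$.
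- **(C2)** If $x'\neq0$ is even and orthogonal to $x$, the degree-two components of $\chi(x,t\cdot x')$ and $\chi(x',t\cdot x)$ are non-zero and opposite.

**Definition 2.1.** A *datum* $(A,\Lambda,\tau,w)$ consists of:

- a primitive positive definite rank-two sublattice $\Lambda$ of the algebraic Mukai lattice of $A$;
- a stability condition $\tau\in\mathrm{Stab}^\dagger(A)$ whose central charge vanishes on the classes orthogonal to $\Lambda$;
- a vector $w\in\Lambda$ with $w^2=2$ and $(w,\Lambda)=\mathbb Z$, which is the class of a $\tau$-stable object $W_0\cong[-1]^*W_0$.

The orbit of $W_0$ is a component of the moduli space, isomorphic to $T_0$. Suppose $a\in\Lambda$ is primitive, $a^2\ge6$, and no object of class $a$ is strictly semistable. Then $M_\tau(a)$ is smooth and projective of dimension $a^2+2$. Its Albanese variety is isogenous to $T_0$, and its Albanese fibres are of Kummer type with $H^2=a^\perp$ [Y1, Y2]. Fix finitely many such classes, and let $a,b$ range over them and $w$. We write $\Lambda^\perp$ for the orthogonal complement of $\Lambda$ in $H^{\rm ev}(A,\mathbb Q)$, of signature $(2,4)$.

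**Proposition 2.2.** *There are a smooth pointed fourfold $(B,0)$, an abelian scheme $T\to B$, smooth projective $B$-schemes $M_a$ with an action of $T$, where $M_w=T$, and perfect complexes $\mathcal H_{ab}$ on $M_a\times_BM_b$, with the following properties.*

1. *Over $0$ these are $T_0$, the moduli spaces above, and the relative $R\mathrm{Hom}$ of their universal objects.*
2. *We have $\mathcal H_{ab}^\vee\cong\mathcal H_{ba}[2]$. The complex $\mathcal H_{ab}$ is invariant under the diagonal action of $T$, up to a line bundle.*
3. *The complex $\mathcal H_{aa}[1]$ is a vector bundle of rank $a^2$ exactly outside the diagonal. On every fibre, with $\gamma_{ab}=\mathrm{ch}(\mathcal H_{ab})$,*
$$\Delta_{M_a}=c_{a^2+2}(-\mathcal H_{aa}),\qquad \mathrm{ch}(T_{M_a})=2-\Delta^*\gamma_{aa}.\tag{2.1}$$
4. *On every fibre,*
$$\int_T\gamma_{aw}\cdot\gamma_{wb}=-2\gamma_{ab}\quad\text{in }\mathrm{CH}^*(M_a\times M_b).\tag{2.2}$$
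5. *The germ $(B,0)$ is a germ of the period domain of $\Lambda^\perp$. The Hodge filtration on $H_1(T)$ is the Clifford annihilator of the period. For $a\ne w$, the Albanese fibres of $M_a$ form a locally complete family polarized by $a^\perp\cap\Lambda$.*

If $M_a$ is not a fine moduli space, we replace it by a finite gerbe. This does not change its Chow groups.

*Proof. First step: a family of K3 surfaces.* The McKay correspondence identifies the $[-1]$-equivariant derived category of $A$ with $D^b(\mathrm{Km}\,A)$. Let $\pi:D^b(A)\to D^b(\mathrm{Km}\,A)$ be induction, and let $\sigma$ be the twist by the sign character. Then $D^b(A)$ is the $\sigma$-equivariant category of $D^b(\mathrm{Km}\,A)$; see [BO]. On cohomology, $\pi$ doubles the Mukai pairing and $\sigma$ fixes its image.

The lattice $L=(\pi\Lambda^\perp)^\perp$ is algebraic of signature $(2,16)$, and its discriminant group has at most six generators. It therefore contains two orthogonal hyperbolic planes. Every algebraic class on $A$ lifts to an equivariant one, so $(\pi w,L)=\mathbb Z$. By Eichler's criterion, $\pi w=\xi'+2\xi$ for a standard basis $\xi,\xi'$ of a hyperbolic plane in $L$.

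The condition $\tau$ induces a point of $\mathrm{Stab}^\dagger(\mathrm{Km}\,A)$ [MMS]. Let $\tau'$ be a general small perturbation of it whose central charge is still orthogonal to $\pi\Lambda^\perp$. Both $\xi$ and $\pi w$ pair to $1$ with an element of $L$, so $\tau'$ lies on no wall for them. Replace $\mathrm{Km}\,A$ by its Fourier–Mukai partner $S_0=M_{\tau'}(\xi)$. Then $\pi w=\pm(1,0,-2)$, and $\tau'$ is a geometric stability condition whose ample class lies in $L_{\mathbb R}$ [Br, BM1].

Let $S\to B$ be the four-dimensional versal deformation of $S_0$ that keeps $L$ algebraic. We work over the completion at $0$ and spread out afterwards by Artin approximation. Since $\sigma$ preserves $L$ and fixes $L^\perp$, its kernel lifts to $S\times_BS$, by [LO, §6] and local Torelli. The isomorphism $\sigma^2\cong\mathrm{id}$ lifts because $\mathcal O_\Delta$ is rigid. Its associativity constraint is a sign, hence remains trivial.

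*Second step: moduli spaces.* Complexes on $S/B$ without negative self-extensions form an algebraic stack [Li], and so do the $\sigma$-equivariant ones [BO]. Let $F$ be $\tau$-stable of class $a$. The obstructions to deforming $\pi F$ equivariantly lie in
$$\mathrm{Ext}^2(\pi F,\pi F)^\sigma=\mathrm{Ext}^2(F,F)=\mathbb C.$$
The trace is injective on this line. The trace of an obstruction is the obstruction to deforming the determinant, which vanishes because $\pi a\in L$.

Completing along $M_\tau(a)$, or along the orbit of $W_0$, therefore gives a smooth proper formal scheme over $B$. The Bayer–Macrì ample class is a determinant class associated with $\Lambda$, so it lifts. Hence the formal scheme and its universal object algebraize, and this defines $M_a$. We let $\mathcal H_{ab}$ be the $\sigma$-invariant summand of the relative $R\mathrm{Hom}$ on $S$. Serre duality gives the first part of (2).

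The same construction applies to the kernels of the autoequivalences in $T_0$, viewed as equivariant complexes on $S_0\times S_0$. At each order, the obstruction to smoothness is a section of the trivial bundle $HH^2(A)\otimes\mathcal O_{T_0}$. It vanishes at the identity, hence everywhere. This gives $T$, its action by convolution, and the rest of (2).

Changing the sign of the linearization is an involution of $M_w$. We take its fixed section through $W_0$ as the origin, so that it becomes $[-1]$ on $M_w=T$.

The sheaf $\mathcal H^2(\mathcal H_{aa})$ is a line bundle on the diagonal, since this holds over $0$. Then (2.1) follows from [M1, Lemma 4], which holds in Chow groups [MZ].

*Third step: the formula (2.2).* Put $\Phi F=R\mathrm{Hom}(t\cdot W_0,F)\in D^b(T_0)$. Orlov's equivalence $D^b(A\times A)\cong D^b(T_0)$ takes $W_0^\vee\boxtimes F$ to $\Phi F$. Thus
$$\mathrm{Ext}^*(\Phi F,\Phi F')=\mathrm{Ext}^*(W_0,W_0)\otimes\mathrm{Ext}^*(F,F').$$
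Here $H^1(T_0,\mathcal O)$ acts by translating both objects infinitesimally. It maps isomorphically to $\mathrm{Ext}^1(W_0,W_0)$, which generates the algebra $\mathrm{Ext}^*(W_0,W_0)$.

Choose a graded subspace $\mathsf H\subset H^*(T_0,\mathcal O)$, of dimensions $1,4,1$, mapping isomorphically to this algebra, and lift it over $B$. The natural map
$$\mathsf H\otimes\mathcal H_{ab}\longrightarrow R\Gamma(T,\mathcal H_{wa}^\vee\otimes\mathcal H_{wb})$$
is an isomorphism over $0$, hence near $0$. This proves (4).

*Fourth step: periods.* The universal objects give morphisms of variations of Hodge structure $\Lambda^\perp\to H^2(M_a)$. For $a\ne w$, local Torelli gives the last assertion of (5). For $a=w$, the period is sent to a holomorphic two-form of rank four whose kernel is its Clifford annihilator. ∎

## 3. Tautological classes

From now on $S$, $T$ and $M_a$ denote very general fibres, and we identify their cohomology with that of the central fibres. We assume $(w,a)\ne0$ for all chosen $a$. After twisting the universal objects by rational divisor classes, we may assume
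$$c_1(\mathcal H_{wa})|_{0\times M_a}=0.\tag{3.1}$$
Let $\mathcal C=\mathcal H_{ww}|_{0\times T}$ and $C=\mathrm{ch}(\mathcal C)$. By Proposition 2.2(2),
$$\gamma_{ww}(t,t')=e^{\beta(t,t')}\,C(t'-t),\tag{3.2}$$
where $\beta$ is a biadditive divisor class with $\beta(t',t)=-\beta(t,t')$. Moreover $C_2$ is symmetric. The aim of this section is to show that $\gamma_{ww}$ is distinguished and to set up generators for $h(M_a)$.

**Lemma 3.1.** *The class $C_2$ lies in $\mathrm{CH}^2(h^4(T))$.*

*Proof.* Consider a family of complexes on $S$ parametrized by a smooth projective variety $Y$. Let $\kappa\in\mathrm{CH}^2(S\times Y)$ be the component of its $\mathrm{ch}_2$ along the transcendental motive $t(S)$. A divisor on the product of $S$ with a smooth variety has no such component. So $\kappa$ is unaffected by line bundles from $Y$, and is determined by its restriction over any dense open subset of $Y$.

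*First step: a relation on a sixfold.* Let $M'=M_{\tau'}(\pi w)$ be the moduli space on $S$, and let $p$ be the projection to $M'$. We claim that
$$c_2(M')\in\mathbb Q\,p_*(\kappa^2)+\mathrm{CH}^1(M')\cdot\mathrm{CH}^1(M').\tag{3.3}$$
On $S^{[3]}$ the class $c_2$ is proportional in cohomology to the dual of the Beauville–Bogomolov form [HHT]. This gives the relation modulo homological equivalence. By [V1, Propositions 2.2 and 2.6] it holds in $\mathrm{CH}^2(S^{[3]})$.

By [BM2, Theorem 1.1], an autoequivalence or anti-autoequivalence of $D^b(S)$ induces a birational map $S^{[3]}\dashrightarrow M'$. It preserves the Beauville–Voisin ring [Hu, Theorem 2], so it acts on $\kappa$ through an automorphism of $t(S)$, which is an isometry [FV2]. Riess's correspondence [Ri] between the two varieties is a specialization of graphs of isomorphisms, and agrees generically with the birational map. It therefore respects products, Chern classes and divisors, and it respects $\kappa$ up to that isometry. This proves (3.3).

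*Second step: pullback to $T$.* On the central fibre, $\pi(t\cdot W_0)$ is $\tau'$-stable unless $t$ is $2$-torsion. Stability is open in families [BL+]. So on our fibre the underlying complexes on $S$ define a morphism $f:T\setminus\{\text{finite set}\}\to M'$, invariant under $[-1]$.

The bundle $f^*T_{M'}$ is the sum of a trivial bundle and $\mathcal H_{ww}(t,-t)[1]$, up to a rationally trivial twist. Hence $f^*c_2(M')=[2]^*C_2$.

The class $\kappa$ on $S\times T$ is symmetric. The complex over $0\in T$ is the sum of two spherical objects, which correspond to the two linearizations of $W_0$. By [Hu, Theorem 2], $\kappa$ vanishes on $S\times0$. So $\kappa$ has components only in $h^i(T)$ with $i\ge2$, and $p_*(\kappa^2)$ has components only in $h^i(T)$ with $i\geq4$. Divisors pulled back from $M'$ are symmetric. The lemma now follows from (3.3). ∎

**Proposition 3.2.** *The class $\gamma_{ww}\in\mathrm{CH}^*(T\times T)$ is distinguished.*

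*Proof.* The complex $\mathcal C[1]$ is a rank-two bundle outside the origin. So its third Chern class vanishes, and its fourth is a multiple of $[0]$. With Lemma 3.1 this gives $C\in\mathrm{CH}_{(0)}$.

By (2.2), $\Pi=-\frac12\gamma_{ww}$ is an idempotent correspondence. Let $\Pi_0$ be the distinguished idempotent with the same cohomology class. Its image has cohomology $\Phi(H^*(A))$. By (C1), the projection from this image to $h^{\le2}(T)$ is split injective.

The correspondences $e^\beta f(t'-t)$ with $f\in\mathrm{CH}_{(0)}$ are closed under composition, because
$$\beta(t,t')+\beta(t',t'')-\beta(t,t'')=\beta(t'-t,t''-t').$$
Thus $\Pi_0\Pi(1-\Pi_0)=e^\beta f(t'-t)$ with $f\in\mathrm{CH}_{(0)}$ homologically trivial. Such an $f$ has no component in $h^{\le2}(T)$. Setting $t'=0$ shows that $[-1]^*f$ lies in the image of $\Pi_0$, so $f=0$.

Serre duality gives $(1-\Pi_0)\Pi\Pi_0=0$ as well. So $\Pi$ and $\Pi_0$ commute, and $(\Pi-\Pi_0)^3=\Pi-\Pi_0$. This difference is nilpotent, hence zero. ∎

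Let $\mathbf S=\mathbf S^+\oplus\mathbf S^-$ be the image of $\Pi$. We identify its cohomology with $H^{\rm ev}(A)\oplus H^{\rm odd}(A)$ by $\Phi$. The Mukai pairing on $\mathbf S^+$ is induced by integration over $T$, and $\mathbf S^+=\Lambda\oplus\Lambda^\perp$ with $\Lambda$ a sum of unit motives.

For $j\in\frac12\mathbb Z$, let $u^a_j$ be the sum of the components of $\gamma_{wa}$ in $\mathrm{CH}^l(h^i(T)\otimes h(M_a))$ with $l-i/2=j$. By (2.2), $u^a_j$ takes values in $\mathbf S$. It is therefore determined by its components with $i\le2$. The description of $\mathrm{CH}^0$ and $\mathrm{CH}^1$ then gives
$$u^a:=\sum_ju^a_j=a+u^a_{1/2}+u^a_1+\cdots.$$

Let $\mathbb F_a$ be the free supercommutative algebra on symbols for the coordinates of the $u^a_j$, $j>0$. It is an ind-object of $\overline{\mathcal M}$, and we have a morphism of algebras
$$\varphi_a:s(\mathbb F_a)\longrightarrow h(M_a).$$
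By (2.1) and (2.2), the diagonal of $M_a$ is the image of a distinguished class under $\varphi_a\otimes\varphi_a$. Hence $\varphi_a$ is split surjective, and $h(M_a)$ lies in the category generated by $h(T)$. The Chern classes of $M_a$ are also images of distinguished classes.

## 4. Hecke correspondences

We now choose the datum. Put $N=n+1$, let $\mathrm{NS}(A)=\mathbb ZH$ with $H^2=8N-2$, and set
$$v=(1,0,-N),\qquad w=(2,H,2N-1),\qquad\delta=(2,H,2N),\qquad k=v+w.$$
Then $v^2=2N$, $(v,w)=1$ and $w^2=2$. The algebraic Mukai lattice is the orthogonal direct sum of $\Lambda=\mathbb Zv\oplus\mathbb Zw$ and $\mathbb Z\delta$.

By [Br, §15] there is a $\tau$ whose central charge has kernel $\mathbb Z\delta$. The central charges of $v$ and $w$ form a basis of its image. So no object of class $v$, $w$ or $k$ is strictly semistable. The space $M_\tau(w)$ is homogeneous under $T_0$, so it contains a symmetric object. After changing the sign of $H$ if necessary, $v$ has smaller phase than $w$.

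We apply Proposition 2.2 to $v$, $w$ and $k$. The Albanese fibres of $M_v$ have dimension $2n$. They are polarized by $\pm(v-2Nw)$, of square $2N(4N-1)$.

Let $F$, $W$ and $E$ be stable of classes $v$, $w$ and $k$. Comparing phases gives $\mathrm{Hom}(W,F)=\mathrm{Hom}(W,E)=0$. So $\mathcal H_{wv}$ and $\mathcal H_{kw}$ are two-term complexes of vector bundles, of ranks $-1$ and $-3$. Let
$$Z_1=\mathbb P\,\mathrm{Ext}^1(W,F)\to T\times M_v,\qquad Z_2=\mathbb P\,\mathrm{Hom}(E,W)\to M_k\times T$$
be the schemes of lines in their kernels. Each is the zero scheme of a section of a vector bundle on a projective bundle. Its localized top Chern class $[Z_i]$ has dimension $\dim M_k=\dim M_v+4$. If $\zeta$ is the hyperplane class, the classes $\zeta^j\cap[Z_i]$ push forward to
$$c_j(\mathcal H_{wv})\quad(i=1),\qquad c_{j+4}(-\mathcal H_{kw})\quad(i=2).\tag{4.1}$$

**Lemma 4.1.** *Taking cones defines morphisms $Z_1\to M_k$ and $Z_2\to M_v$, and*
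$$u^k=e^{-\zeta/3}(e^\zeta u^v+u^w)\ \text{ on }Z_1,\qquad u^v=e^{3\zeta}(e^{-\zeta}u^k-u^w)\ \text{ on }Z_2.\tag{4.2}$$
*On the central fibre, $Z_1\cong Z_2$ and $[Z_1]=[Z_2]$.*

*Proof.* Work first on the central fibre, and let $E$ be a non-split extension of $W$ by $F$. The central charge of a destabilizing subobject lies in the triangle whose vertices are the charges of $0$, $w$ and $k$. This triangle contains no other lattice point, so such a subobject would split the extension. Hence $E$ is stable. The same argument applies to extensions of $E$ by $W[-1]$. By properness, the cones give morphisms over a neighbourhood of $0\in B$. Additivity of the Chern character gives (4.2), the twists being fixed by (3.1).

On the central fibre both schemes parametrize triangles $F\to E\to W$. Write $\langle\,,\rangle$ for the class of the relative $R\mathrm{Hom}$ of the objects in the universal triangle. The two virtual tangent classes are
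$$3-\langle F,F\rangle-\langle W,W\rangle-\langle W,F\rangle\quad\text{and}\quad3-\langle E,E\rangle-\langle W,W\rangle+\langle E,W\rangle.$$
They are equal. A localized top Chern class depends only on the zero scheme and this class [Ful, Example 4.2.6]. ∎

For $\eta\in H^*(T)$, pulling back, multiplying by $\eta$ and pushing forward along $[Z_2]$ and $[Z_1]$ gives operators
$$\Theta^+_\eta:H^*(M_v)\to H^*(M_k),\qquad\Theta^-_\eta:H^*(M_k)\to H^*(M_v).$$
They are adjoint up to sign. We call a subspace of $H^*(M_v)$ *stable* if it is preserved by all the $\Theta^-_{\eta'}\Theta^+_\eta$.

**Proposition 4.2.** *Every non-zero stable ideal of $H^*(M_v,\mathbb C)$ contains $1$.*

*Proof.* We argue on the central fibre. The $(1,0)$-components of $u^a_{1/2}$ form a basis $t_a$ of $H^{1,0}(M_a)$, and the $(2,0)$-component of $u^a_1$ is Mukai's symplectic form $\omega_a$. Write $\omega_a=s_a+\theta_a(t_a)$, where $s_a$ is killed by the vector fields of $T$. Then
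$$H^{*,0}(M_a)=\mathbb C[s_a]/(s_a^{n_a+1})\otimes\textstyle\bigwedge(t_a),\qquad n_w=0,\quad n_v=n,\quad n_k=n+2.$$
By (4.1) and (4.2), $\Theta^-_\eta(\alpha)=\int_T\eta\cdot\phi(\alpha)$ for holomorphic $\alpha$, where
$$\phi:H^{*,0}(M_k)\to H^{*,0}(M_v\times T)$$
is the algebra homomorphism given by $\omega_k\mapsto\omega_v+\omega_w$ and $t_k\mapsto t_v+t_w$. It is non-zero on the top form, hence injective.

*First step: $\Theta_1^+$ is injective on $H^{*,0}(M_v)$.* This operator preserves Hodge types. By adjointness and Serre duality, we must show that the coefficient of $t_{w,1}\cdots t_{w,4}$ in $\phi(\alpha)$ takes every value in $H^{*,0}(M_v)$.

For $\alpha=e^{\lambda\omega_k}f(t_k)$ this coefficient is $e^{\lambda\omega_v}g(t_v)$. Here $g$ is $c\lambda^2f$ plus terms of lower degree, and $c\ne0$ is the Pfaffian of $\omega_w$. So for $\lambda\ne0$ every $g$ occurs. These forms span $H^{*,0}(M_v)$.

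*Second step: if $\alpha\ne0$ is holomorphic of positive degree, then $\phi(\alpha)$ involves $t_w$.* Let $t'$ be the four-dimensional space of one-forms on $M_v\times T$ killed by the diagonal vector fields. It is complementary to the span of $\phi(t_k)$. By equivariance, $\phi(s_k)=s_v+\theta'$ with $\theta'\in\bigwedge^2t'$. The form $\theta'$ is non-degenerate, since $\phi$ is injective.

Write $\alpha=\sum s_k^jf_j(t_k)$, and suppose that every $\partial=\partial/\partial t_{w,i}$ kills $\phi(\alpha)$. The part of $\partial\phi(\alpha)$ of even degree in $t'$ is $\phi(\sum s_k^j\,\partial f_j)$. So the $f_j$ are constant, and $\alpha=cs_k^j$ with $1\le j\le n+2$. The remaining part is $cj(s_v+\theta')^{j-1}\partial\theta'$. This is non-zero, because $s_v^n\ne0$ and $\theta'\,\partial\theta'\ne0$, a contradiction.

*Third step: conclusion.* By the first two steps, some $\Theta^-_{\eta'}\Theta^+_1$ sends any given non-zero holomorphic form of positive degree to a non-zero holomorphic form of lower degree. So a stable subspace containing a non-zero class of type $(p,0)$ contains $1$. By conjugation, the same holds for type $(0,p)$.

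Let $J$ be the smallest stable subspace containing the class of a point, and put $d=\dim M_v$. Both $J$ and $J^\perp$ are stable and bigraded, and $1\notin J^\perp$. Hence $J^\perp$ does not contain $H^{0,d}$. So $J$ contains $H^{d,0}$, and therefore $1\in J$. Finally, every non-zero ideal contains the class of a point. ∎

## 5. The translation-invariant part

The map $y\mapsto u^v_{1/2}(y)$ is, up to isogeny, the Albanese map of $M_v$. Let $X$ be an Albanese fibre on which it vanishes, so that $M_v=(X\times T)/G$.

For $y\in X$, the class $u^v(y)\in\mathrm{CH}^*(T)$ is determined by its components in $h^{\le2}(T)$. Since $\mathrm{CH}^l(h^i)=0$ for $l>i$, we get
$$u^v(y)=v+z(y),\qquad z(y)=u^v_1(y)\in\Lambda^\perp\otimes\mathfrak m,\qquad(z(y),z(y))=0.\tag{5.1}$$
The last two assertions hold because a point has no cycles of positive codimension.

Let $\mathsf H_v=H^*(M_v)$, and let $I$ be the kernel of $\mathbb F_v\to\mathsf H_v$.

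**Proposition 5.1.** *The morphism $\varphi_v$ vanishes on $s(I)$. It therefore induces an isomorphism of algebras $s(\bar h(M_v))\cong h(M_v)$.*

*Proof.* In the coordinates of Section 1, $h(M_v)$ is a $\mathsf D$-algebra $R$, free as a module, with $R/\mathfrak mR=\mathsf H_v$. Let $\mathfrak c\subset\mathfrak m$ be the ideal generated by the coordinates of the elements of $\varphi_v(I)$. It is $\mathcal G$-stable. It is finitely generated, since only finitely many $u^v_j$ are non-zero. Reduction gives an $\mathbb F_v$-linear map
$$\varepsilon:I\longrightarrow\mathfrak cR/\mathfrak m\mathfrak cR=\mathsf H_v\otimes\mathfrak c/\mathfrak m\mathfrak c.$$
By Lemma 1.2 it suffices to show that $\varepsilon=0$.

*First step: the image of $\varepsilon$ is stable.* By Proposition 3.2, $u^w$ has constant coordinates. Formulas (4.1) and (4.2) therefore define $\mathbb C$-linear maps $\mathbb F_v\to\mathbb F_k\to\mathbb F_v$ lifting $\Theta^+_\eta$ and $\Theta^-_{\eta'}$. Under $\varphi_v$ and $\varphi_k$, these correspond to the $\mathsf D$-linear maps given by the cycles $[Z_2]$ and $[Z_1]$. So their composite preserves $I$, and $\varepsilon$ intertwines it with $\Theta^-_{\eta'}\Theta^+_\eta$.

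For every linear form $\mu$ on $\mathfrak c/\mathfrak m\mathfrak c$, the image of $(1\otimes\mu)\varepsilon$ is thus a stable ideal. By Proposition 4.2, it suffices to show that the component $\varepsilon_0$ of $\varepsilon$ in $H^0(M_v)$ vanishes.

*Second step: the Bogomolov relations.* For $x\in\Lambda^\perp_{\mathbb C}$, let $\rho_x\in\mathbb F_v$ be the generator $(x,u_1)$, corrected by a quadratic expression in $u_{1/2}$ so that its class on $X\times T$ is pulled back from $x\in H^2(X)$.

Let $x,x'$ span an isotropic plane. Then $\rho_x^{n+1}$ and $\rho_x^n\rho_{x'}$ lie in $I$, and
$$\rho_{x'}\,\varepsilon(\rho_x^{n+1})=\rho_x\,\varepsilon(\rho_x^n\rho_{x'}).$$
Comparing components in $H^2(M_v)$ gives $\varepsilon_0(\rho_x^{n+1})=0$.

*Third step: evaluation at a point.* Fix $y\in X$ and put $z=z(y)$. For $r\in\mathbb F_v$, let $\bar r$ be the polynomial on $\Lambda^\perp$ obtained by restricting $u_1$ to $\Lambda^\perp$ and setting the other generators to zero. Restriction to $y$ and (5.1) give
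$$\varepsilon_0(r)\equiv\bar r(z)\pmod{\mathfrak m\mathfrak c}\qquad(r\in I).$$
In particular $(x,z)^{n+1}\in\mathfrak m\mathfrak c$ for every isotropic $x$.

Let $r\in I$ be homogeneous, with $\bar r$ of degree $j$. Suppose $j>n$. Modulo the quadratic form, $\bar r$ is a combination of powers $(x,\cdot)^j$ with $x$ isotropic. So $\bar r(z)\in\mathfrak m\mathfrak c$.

Suppose $j\le n$. On the fibre over a point of $B$ with period $x$, the $(2j,0)$-component of $r|_X$ is $\bar r(\bar x)$ times a non-zero power of the symplectic form. So $\bar r$ vanishes on an open subset of the isotropic cone, and is divisible by the quadratic form. Then $\bar r(z)=0$. In both cases $\varepsilon_0(r)=0$. ∎

**Corollary 5.2.** *The quotient $X/G$ has the Section Property. If $y\in X$ satisfies $z(y)=0$, the $G$-average of $[y]$ is distinguished.*

*Proof.* We have $h(M_v)\cong h(X)^G\otimes h(T)$, so $h(X)^G$ is of abelian type. Restriction to $X$ kills $u_{1/2}$. It thus gives a morphism of algebras $s(\mathsf H_v/(H^1))\to h(X)^G$. This is bijective on cohomology, hence an isomorphism. The Chern classes of $X$ are restricted from $M_v$, so they are distinguished. If $z(y)=0$, restriction to $y$ kills all the generators, so it is the distinguished augmentation. ∎

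## 6. The non-invariant part

In this section $N=n+1$ is an odd prime. We use two facts, which can be checked on a generalized Kummer variety. Every $g\in G\setminus\{1\}$ has finitely many fixed points, and $G$ permutes them transitively. For every character $\chi\ne1$ of $G$, the eigenspace $H^*(X)_\chi$ is a line in degree $2n$ [GS].

**Proposition 6.1.** *For $\chi\ne1$, the motive $h(X)_\chi$ is isomorphic to $\mathbf 1(-n)$.*

*Proof. First step: a vector bundle.* Let $K$ and $K'$ be the generalized Kummer $2n$-folds of $A$ and $\widehat A$, with translation groups $G$ and $G'$. Let $\mathsf R$ be the root lattice $A_n$. The Poincaré bundle pulls back to $(A\otimes\mathsf R)\times(\widehat A\otimes\mathsf R)$ along an isogeny with kernel $G'$, and it is $\mathfrak S_N$-equivariant.

The Bridgeland–King–Reid–Haiman equivalences [Me, §6] turn it into a kernel $\mathcal E$ on $K\times K'$. This is a vector bundle, because the isospectral Hilbert schemes are finite and flat over $K$ and $K'$. By Fourier inversion, the composite of its functor with the adjoint has kernel
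$$\mathcal K\cong\bigoplus_{g\in G}\mathcal O_{\Gamma_g}\quad\text{on }K\times K.$$
The group $G'$ acts on the summands by distinct characters $\chi_g$, which identify $G$ with the dual of $G'$. The same holds with $K$ and $K'$ exchanged. Each $\Gamma_g$ with $g\ne1$ is transverse to the diagonal. Hence for $i<2n$, in particular for $i\le2$,
$$HH^i(K)\cong\mathrm{Ext}^i(\mathcal E,\mathcal E)\cong HH^i(K').$$

*Second step: deformation.* It follows that $H^1(\mathcal End\,\mathcal E)=0$, and that $H^2(\mathcal End_0\,\mathcal E)$ has dimension $7-2=5=h^1(T_{K'})$.

We claim that the obstruction map $H^1(T_{K'})\to H^2(\mathcal End_0\,\mathcal E)$ is injective. Suppose the obstruction of $\nu$ is the scalar $\alpha+\alpha'$, with $\alpha\in H^2(\mathcal O_K)$ and $\alpha'\in H^2(\mathcal O_{K'})$. Restricting to $K\times\{\mathrm{pt}\}$ gives $\alpha=0$. Then $\nu-\alpha'\in HH^2(K')$ acts as zero on $\mathcal E$, so $\nu=0$.

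This map is therefore bijective. The implicit function theorem, applied to the Kuranishi map, shows that every small deformation $K_s$ extends to a deformation $(K_s,K'_s,\mathcal E_s)$ with $\mathcal E_s$ a twisted vector bundle. By rigidity, $G'$ still acts projectively on $\mathcal E_s$. The isotypic summands of the corresponding kernel $\mathcal K_s$ deform the $\mathcal O_{\Gamma_g}$, so they are twisted line bundles on the graphs $\Gamma_g$.

Assume that $K_s$ is projective. Outside finitely many points, $y'\mapsto\mathcal E_{s,y'}$ is a finite-to-one map from $K'_s$ to an algebraic space of simple twisted bundles on $K_s$. So $K'_s$ is Moishezon and Kähler, hence projective.

*Third step: the Lefschetz formula.* Let $g'\in G'\setminus\{1\}$. Lefschetz–Riemann–Roch expresses the $g'$-equivariant Chern character of $\mathcal K_s$ as a sum, over the finitely many fixed points of $g'$, of exterior products of classes on $K_s$. In codimension $2n$ this says that
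$$\sum_{g\in G}\chi_g(g')\,[\Gamma_g]$$
is a sum of exterior products. Up to a scalar, these cycles are the projectors onto the $h(K_s)_\chi$ with $\chi\ne1$. So these motives are sums of Tate motives, and their cohomology determines them.

The central fibre of our family is birational to $K$ [Y2]. Birational hyper-Kähler manifolds have the same deformations of Picard rank one, so a very general $X$ near the central fibre is one of the $K_s$. ∎

**Lemma 6.2.** *If $y\in X$ is fixed by some $g\in G\setminus\{1\}$, then $z(y)=0$.*

*Proof.* For $y\in M_v$, consider the complex $\mathcal N_y=\mathcal H_{vv}(y,t\cdot y)$ on $T$. Its discriminant $\mathrm{ch}_2-c_1^2/(2\,\mathrm{rk})$ depends only on the $T$-orbit of $y$.

*First step: the discriminant detects $z(y)$.* Let $y\in X$ and $z=z(y)$. Dualizing changes $u^v(y)=v+z$ into $v-z$. So (2.2) and Proposition 2.2(2) give
$$\mathrm{ch}(\mathcal N_y)=e^\ell\,\chi\big(v-z,\ t\cdot(v+z)\big),$$
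where $\ell$ is a divisor class and $\chi$ denotes the distinguished lift of the pairing of Section 2. By (C2), the component of the discriminant in $h^2(T)$ is the image of $2z$ under a split injective morphism $\Lambda^\perp\to h^2(T)(1)$.

Since $G$ is transitive on the fixed points of $g$ in $X$, it suffices to find one $g$-fixed point $y\in M_v$ for which this component vanishes.

*Second step: an isogenous datum.* On the central fibre, $g$ is translation by a point of $A[N]$. Let $f:A\to A''=A/\langle g\rangle$ and $w''=(1,0,-1)$, so that $f^*w''=v$. Transport $\Lambda_{\mathbb Q}$ and $\tau$ to $A''$ by $f^*$.

A semistable object of class $w''$ pulls back to a stable one, so it is stable. Also $(w'',f_*w)=1$. We thus get a datum on $A''$, with a symmetric object $W_0''$, an abelian scheme $T''$ and a complex $\mathcal C''$.

By Proposition 2.2(5), we may identify the germs of the two bases so that the isogenies
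$$A\times\widehat A\xrightarrow{\ f\times1\ }A''\times\widehat A\xleftarrow{\ 1\times\hat f\ }A''\times\widehat{A''}$$
deform. Put $\mathcal N''=(f\times1)^*(1\times\hat f)_*\mathcal C''$. By Lemma 3.1, its discriminant on a very general fibre lies in $\mathrm{CH}^2(h^4(T))$. On the central fibre, the projection formula gives $\mathcal N''\cong\mathcal N_F$ with $F=f^*W''_0$.

*Third step: identification.* Orlov's equivalence gives $\mathrm{Ext}^1(\mathcal N_F,\mathcal N_F)=\mathrm{Ext}^1(F,F)^{\oplus2}$. So the family $\mathcal H_{vv}(y_1,t\cdot y_2)$, parametrized by the smooth $B$-scheme $M_v\times_BM_v$, is versal at $(F,F)$. Hence $\mathcal N''\cong\mathcal H_{vv}(y_1,t\cdot y_2)$ for some local sections $y_1,y_2$.

The complex $\mathcal N''[1]$ fails to be a vector bundle at every $t\in\langle g\rangle$. By Proposition 2.2(3), $y_1=t\cdot y_2$ for all these $t$. So $y_1=y_2$ is the required fixed point. ∎

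## 7. Proof of Theorem 1

*First step: the very general member.* Part (a) is Corollary 5.2. Assume that $n+1$ is prime. By Proposition 6.1,
$$h(X)=h(X)^G\oplus\bigoplus_{\chi\ne1}\mathbf 1(-n),$$
and this extends the isomorphism of Corollary 5.2 to $h(X)$. It remains to check the products involving the generators $c_\chi\in\mathrm{CH}^n(X)_\chi$. Let $c_\chi^\vee$ be the dual basis.

The product $c_\chi c_{\chi'}$ vanishes when $\chi\chi'\ne1$, because $\mathrm{CH}^{2n}(X)_{\chi\chi'}=0$. Let $\pi_G$ be the projector onto $h(X)^G$. Then
$$\Delta^*\Gamma_g=\Delta^*\pi_G+\sum_{\chi\ne1}\chi(g)\,c_\chi c_\chi^\vee.$$
The class $\Delta^*\pi_G$ is distinguished. The left side is $c_{2n}(X)$ if $g=1$, and the sum of the fixed points of $g$ otherwise. It is distinguished by Corollary 5.2 and Lemma 6.2.

Fourier inversion on $G$ shows that every $c_\chi c_\chi^\vee$ is the distinguished zero-cycle of degree one. By duality, $h(X)^G$ acts on $c_\chi$ through the distinguished augmentation. This proves (b) for very general $X$.

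*Second step: specialization.* The data just constructed exist on the geometric generic fibre of the component of the moduli stack that contains $X$. The class $u_{3/2}$ identifies $H^3(X)$ with $H^1(T)(-1)$. So $T$ has potentially good reduction wherever $X$ does.

Distinguished cycles on abelian varieties are defined by the injectivity of the cycle class map on certain spaces of cycles built from them [OS]. They therefore specialize to distinguished cycles. Specialization also respects composition, products and Chern classes. Hence (a) and (b) hold for every member of the component. ∎

*Proof of Corollary 2.* The distinguished classes form a subalgebra of $\mathrm{CH}^*(X^m)$ that injects into cohomology and contains the Chern classes and the diagonals. It contains all divisors, because $\mathrm{CH}^1(X^m)$ injects into cohomology. This proves Conjecture 1 for $X$.

The distinguished lifts of the Künneth projectors form a Chow–Künneth decomposition. It is multiplicative because the required identities are between distinguished classes and hold in cohomology.

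Finally, let $o$ be the distinguished zero-cycle of degree one. Then $\Gamma^{2n+1}(X,o)$ is distinguished. It is homologically trivial, since any product of $2n+1$ classes of degree at least two vanishes on $X$. So it is zero. ∎

## References

- [B1] A. Beauville, *Sur l'anneau de Chow d'une variété abélienne*, Math. Ann. 273 (1986).
- [B2] A. Beauville, *On the splitting of the Bloch–Beilinson filtration*, in Algebraic cycles and motives, vol. 2 (2007).
- [BL+] A. Bayer, M. Lahoz, E. Macrì, H. Nuer, A. Perry, P. Stellari, *Stability conditions in families*, Publ. Math. IHÉS 133 (2021).
- [BM1] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).
- [BM2] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing*, Invent. Math. 198 (2014).
- [BO] T. Beckmann, G. Oberdieck, *Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces*, Algebr. Geom. 9 (2022).
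- [BPPZ] A. Bayer, A. Perry, L. Pertusi, X. Zhao, announced work on noncommutative abelian surfaces and varieties of Kummer type.
- [Br] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).
- [Bu] T.-H. Bülles, *Motives of moduli spaces on K3 surfaces and of special cubic fourfolds*, Manuscripta Math. 161 (2020).
- [BV] A. Beauville, C. Voisin, *On the Chow ring of a K3 surface*, J. Algebraic Geom. 13 (2004).
- [DWZ] W. Donovan, C. Wang, N. Zhang, *D-equivalence conjecture for hyperkähler varieties of generalized Kummer type*, arXiv:2611.04118.
- [FF] S. Floccari, L. Fu, *On the Hodge conjecture for hyper-Kähler varieties of generalized Kummer type of dimension divisible by four*, arXiv:2610.31740.
- [FLV] L. Fu, R. Laterveer, Ch. Vial, *The generalized Franchetta conjecture for some hyper-Kähler varieties*, J. Math. Pures Appl. 130 (2019).
- [Fu] L. Fu, *Beauville–Voisin conjecture for generalized Kummer varieties*, IMRN (2015).
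- [Ful] W. Fulton, *Intersection theory*, Springer.
- [FV1] L. Fu, Ch. Vial, *Distinguished cycles on varieties with motive of abelian type and the Section Property*, J. Algebraic Geom. 29 (2020).
- [FV2] L. Fu, Ch. Vial, *A motivic global Torelli theorem for isogenous K3 surfaces*, Adv. Math. 383 (2021).
- [GS] L. Göttsche, W. Soergel, *Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces*, Math. Ann. 296 (1993).
- [HHT] D. Harvey, B. Hassett, Yu. Tschinkel, *Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces*, Comm. Pure Appl. Math. 65 (2012).
- [HT] B. Hassett, Yu. Tschinkel, *Hodge theory and Lagrangian planes on generalized Kummer fourfolds*, Mosc. Math. J. 13 (2013).
- [Hu] D. Huybrechts, *Chow groups of K3 surfaces and spherical objects*, J. Eur. Math. Soc. 12 (2010).
- [Ki] S.-I. Kimura, *Chow groups are finite dimensional, in some sense*, Math. Ann. 331 (2005).
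- [Li] M. Lieblich, *Moduli of complexes on a proper morphism*, J. Algebraic Geom. 15 (2006).
- [LLPZ] C. Li, Y. Lin, L. Pertusi, X. Zhao, *Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds*, preprint (2024).
- [LO] M. Lieblich, M. Olsson, *Fourier–Mukai partners of K3 surfaces in positive characteristic*, Ann. Sci. ÉNS 48 (2015).
- [LV] R. Laterveer, Ch. Vial, *The Beauville–Voisin–Franchetta conjecture and LLSS eightfolds*, preprint (2024).
- [M1] E. Markman, *Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces*, J. reine angew. Math. 544 (2002).
- [M2] E. Markman, *The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians*, J. Eur. Math. Soc. 25 (2023).
- [M3] E. Markman, *Rational Hodge isometries of hyper-Kähler varieties of $K3^{[n]}$ type are algebraic*, Compos. Math. 160 (2024).
- [Me] C. Meachan, *Derived autoequivalences of generalised Kummer varieties*, Math. Res. Lett. 22 (2015).
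- [MMS] E. Macrì, S. Mehrotra, P. Stellari, *Inducing stability conditions*, J. Algebraic Geom. 18 (2009).
- [MZ] A. Marian, X. Zhao, *On the group of zero-cycles of holomorphic symplectic varieties*, Épijournal Géom. Algébrique 4 (2020).
- [Or] D. Orlov, *Derived categories of coherent sheaves on abelian varieties and equivalences between them*, Izv. Math. 66 (2002).
- [OS] P. O'Sullivan, *Algebraic cycles on an abelian variety*, J. reine angew. Math. 654 (2011).
- [Pl] D. Ploog, *Equivariant autoequivalences for finite group actions*, Adv. Math. 216 (2007).
- [Ri] U. Rieß, *On the Chow ring of birational irreducible symplectic varieties*, Manuscripta Math. 145 (2014).
- [SV] M. Shen, Ch. Vial, *The Fourier transform for certain hyperKähler fourfolds*, Mem. Amer. Math. Soc. 240 (2016).
- [V1] C. Voisin, *On the Chow ring of certain algebraic hyper-Kähler manifolds*, Pure Appl. Math. Q. 4 (2008).
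- [V2] C. Voisin, *Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-Kähler varieties*, in K3 surfaces and their moduli (2016).
- [WW] X. Wen, Y. Wen, *On the Hodge conjecture for hyper-Kähler varieties of generalized Kummer type: the remaining cases*, arXiv:2612.01140.
- [Y1] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).
- [Y2] K. Yoshioka, *Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface*, Adv. Stud. Pure Math. 69 (2016).
- [Yin] Q. Yin, *Finite-dimensionality and cycles on powers of K3 surfaces*, Comment. Math. Helv. 90 (2015).
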